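\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\bl}{\boldsymbol{\ell}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\length}{length}

\title{The Index and the Splitting Fields of a Wild Torsor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $A$ be an abelian variety with good reduction
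over a finite unramified extension $K$ of $\Qp$. Lang and Tate found the
splitting fields of the torsors under $A$ whose period is prime to $p$. We
remove the restriction on the period. For an arbitrary torsor, we decide from
an Eisenstein polynomial whether the field it defines is a splitting field, we
give an exact formula for the index in terms of a Dieudonn\'e module, and we
count the totally ramified splitting fields of each degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $A$ be an abelian variety with good reduction over a finite extension $K$
of $\Qp$, and let $X$ be a torsor under $A$. A finite extension $L/K$
\emph{splits} $X$ if $X(L) \neq \emptyset$. The \emph{index} $\ind(X)$ is the
greatest common divisor of the degrees of the splitting fields, and the
\emph{period} $\per(X)$ is the order of $X$ in $H^1(K,A)$. In \cite{LT}, Lang
and Tate showed that when $p \nmid \per(X)$, a field splits $X$ exactly when
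its ramification index over $K$ is divisible by $\per(X)$. The index is then
equal to the period.

Both statements can fail when $p \mid \per(X)$. For elliptic curves,
Lichtenbaum \cite{Lichtenbaum} proved that the index still equals the period,
but his theorem does not identify the splitting fields. In higher dimension
there are upper bounds for the index (see \cite{LT} and \cite{Clark}), but to
our knowledge no formula for it has been given.

Here we determine both the splitting fields and the index, in any dimension
and for any period, when $p$ is odd and $K/\Qp$ is unramified. These two
hypotheses are in force from now on. Write $W$ for the ring of integers of
$K$, $\Fq$ for its residue field, $\sigma$ for its Frobenius automorphism and
$v$ for the valuation with $v(p)=1$. Let $B$ be the dual of $A$ and let $G/W$
be the formal group of $B$. Let $D$ be the contravariant Dieudonn\'e module of
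$G$, with its operators $F$ and $V$, and let $\Omega \subseteq D$ be the module
of invariant differentials.

Tate duality attaches to $X$ a character of $B(K)$, and the restriction of
this character to $G(pW)$ is given by an element
$$
\xi \in \Omega \otimes K/W \subseteq D \otimes K/W
$$
(see Definition \ref{defn:xi}). Every element of $\Omega \otimes K/W$ arises
from some torsor. Let $p^k$ be the order of $\xi$. Starting from $M_0=0$ and
$n_0=0$, define for $1 \leq s \leq k$
\begin{equation}
\label{eqn:Ms}
M_s = M_{s-1} + \sum_{i \geq n_{s-1}} W \cdot p^{k-s} V^i \xi,
\qquad n_s = \length_W(M_s).
\end{equation}
Finally, we write an Eisenstein polynomial of degree $e$ over $K$ in the form
$$
f(x) = x^e + p\,(u_1 x^{e-1} + u_2 x^{e-2} + \cdots + u_e),
$$
with $u_m \in W$ and $u_e \in W^\times$, and we set
\begin{equation}
\label{eqn:b}
u = \sum_{m=1}^e u_m t^m, \qquad
b = \sum_{m \geq 1} b_m t^m = \frac{1}{p} \log(1+pu).
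\end{equation}
The coefficients $b_m$ lie in $W$ and tend to $0$.

\begin{thm}
\label{thm:main}
Let $p$ be odd, let $K/\Qp$ be finite and unramified, and let $X$ be a torsor
under an abelian variety over $K$ with good reduction.
\begin{enumerate}
\item \label{item:split}
The field defined by an Eisenstein polynomial $f$ of degree $e$ splits $X$ if
and only if $\per(X) \mid e$ and
$$
\sum_{i \geq 0} V^i \left( b_{jp^i}\, \xi \right) = 0
\quad \text{for every $j \geq 1$ prime to $p$.}
$$
\item \label{item:index}
We have
$$
\ind(X) = \lcm\left( \per(X),\, p^{n_k} \right).
$$
This number divides the ramification index of every splitting field.
\item \label{item:count}
If $\ind(X) \mid e$, then the Eisenstein polynomials of degree $e$ that define
a splitting field of $X$ make up the proportion
$$
\prod_{s=1}^{k} q^{-e\,(1-p^{-n_s})}
$$
of all Eisenstein polynomials of degree $e$, with respect to Haar measure.
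\end{enumerate}
\end{thm}

\begin{remark}
Since $b_m \xi = 0$ for large $m$, the condition in part \ref{item:split} is a
finite system of equations. It applies to an arbitrary finite extension $L/K$
once $K$ is replaced by its maximal unramified extension in $L$ (Lemma
\ref{lemma:unram}). When $p \nmid \per(X)$ we have $\xi=0$, and we recover the
theorem of Lang and Tate.
\end{remark}

\begin{remark}
If $k=1$, then $\xi$ is an invariant differential on the reduction of $B$ and
$V$ acts as the Cartier operator. One may replace $b_m$ by $u_m$ in part
\ref{item:split}, and $n_1$ is the dimension of the space spanned by $\xi$ and
its iterates under the Cartier operator. For larger $k$, the exponent $n_k$
need not be a linear function of $k$ (Remark \ref{rmk:product}).
\end{remark}

\begin{remark}
By Serre's computation in \cite{Serre}, part \ref{item:count} is equivalent to
the mass formula
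$$
\sum_{L} q^{-(d(L)-e+1)} = e \prod_{s=1}^{k} q^{-e\,(1-p^{-n_s})}.
$$
Here $L$ runs over the totally ramified splitting fields of degree $e$ in a
fixed algebraic closure, and $d(L)$ is the valuation of the discriminant of
$L/K$.
\end{remark}

Duality turns the splitting problem into a question about norms in $G$. We
compute these norms by describing all curves in $G$ through their logarithms.
This gives equations that are additive in the $b_m$. The difficulty is that
the $b_m$ cannot be prescribed freely, because $u$ must be a polynomial of
degree $e$. The recursion (\ref{eqn:Ms}) comes from the quadratic term of the
logarithm in (\ref{eqn:b}).

Norm maps of formal groups have a long history. Mazur raised the problem of
computing them in \cite{Mazur}, and the ordinary case, where class field theory
is available, is treated there and in \cite{LR}. Hazewinkel \cite{Hazewinkel}
computed norms in the cyclotomic $\Zp$-extension for groups of dimension one by
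taking traces of logarithms, and Kobayashi \cite{Kobayashi} used Honda theory
to construct generators in the same tower. We use both techniques. Coates and
Greenberg \cite{CG} determined the universal norms from deeply ramified
extensions. For the multiplicative group, Monge \cite{Monge} used norms to
characterize the Eisenstein polynomials of cyclic extensions of degree $p^2$
and $p^3$. On the geometric side, $X$ has a regular model with homogeneous
special fiber (see \cite[\S 8]{LLR}), and the index is the multiplicity of that
fiber. Thus the new point in part \ref{item:index} is the formula, and not the
divisibility that follows it.

The index formula extends to split semistable reduction (Remark
\ref{rmk:semistable}). We do not treat $p=2$ or ramified base fields.

Section \ref{section:duality} reduces the problem to the formal group, and
section \ref{section:formal} computes the norms. Section
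\ref{section:invariants} attaches numerical invariants to $\xi$ and to $u$.
These are compared in section \ref{section:main}, where Theorem \ref{thm:main}
is proved.

\section{Local duality}
\label{section:duality}

We begin with Tate's description of the torsors under $A$.

\begin{thm}
\label{thm:tate}
For each finite extension $L/K$, the group $H^1(L,A)$ is canonically
isomorphic to the group of continuous characters $B(L) \to \Q/\Z$. Restriction
from $K$ to $L$ corresponds to composition with the norm
$\Nm_{L/K} : B(L) \to B(K)$.
\end{thm}

\begin{proof}
See \cite{Tate} or \cite[I.3.4]{Milne}. The last assertion is the projection
formula for the pairing.
\end{proof}

Let $\chi_X$ be the character of $B(K)$ attached to $X$. Its order is
$\per(X)$, and $L$ splits $X$ if and only if $\chi_X$ vanishes on
$\Nm_{L/K} B(L)$.

Choose coordinates $x=(x_1,\dots,x_g)$ on $G$. By integration, we identify
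$\Omega$ with the module of series $\ell \in K[[x]]$ that satisfy
$\ell(x +_G y) = \ell(x)+\ell(y)$ and have partial derivatives in $W[[x]]$. It
has a basis $\ell_1,\dots,\ell_g$ with $\ell_a \equiv x_a$ modulo terms of
degree $2$, and we write $\bl$ for the column vector of the $\ell_a$. As $p$ is
odd and $K$ is unramified, the logarithm gives an isomorphism
$$
G(pW) \cong \Hom_W(\Omega, pW), \qquad P \mapsto (\ell \mapsto \ell(P)).
$$
An element $\xi \in \Omega \otimes K/W$ therefore has a value
$\xi(P) \in K/pW$ at each $P \in G(pW)$. Since the trace form of $W/\Zp$ is
perfect, we may make the following definition.

\begin{defn}
\label{defn:xi}
The element attached to $X$ is the unique $\xi \in \Omega \otimes K/W$ such
that
$$
\chi_X(P) = \Tr_{K/\Qp} \left( p^{-1} \xi(P) \right) \in \Qp/\Zp
\quad \text{for all } P \in G(pW).
$$
\end{defn}

\begin{lemma}
\label{lemma:unram}
Let $K'/K$ be finite and unramified. Then $X_{K'}$ has the same period as $X$,
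and the element attached to $X_{K'}$ is $\xi \otimes 1$.
\end{lemma}

\begin{proof}
For $\ell \in \Omega$ and a point $P$ of $G$ over $K'$, we have
$\ell(\Nm_{K'/K} P) = \Tr_{K'/K} \ell(P)$. This gives the second assertion, and
it shows that the norm is surjective on the formal group. The norm is also
surjective on the special fiber, by Lang's theorem. Hence $\Nm_{K'/K}$ maps
$B(K')$ on to $B(K)$, and $\chi_X \circ \Nm_{K'/K}$ has the same order as
$\chi_X$.
\end{proof}

\begin{lemma}
\label{lemma:ram}
Let $L/K$ be totally ramified of degree $e$, with maximal ideal $\m_L$. Then
$L$ splits $X$ if and only if $\per(X) \mid e$ and $\chi_X$ vanishes on
$\Nm_{L/K} G(\m_L)$.
\end{lemma}

\begin{proof}
The residue fields of $K$ and $L$ agree, so Hensel's lemma gives
$B(L) = B(K) + G(\m_L)$. Thus
$\Nm_{L/K} B(L) = e B(K) + \Nm_{L/K} G(\m_L)$.
\end{proof}

\section{Formal groups}
\label{section:formal}

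All power series in this section, other than derivatives, have zero constant
term. A series is \emph{integral} if its coefficients lie in $W$. Two series
over $K$ are congruent modulo $p$ if their difference is $p$ times an integral
series. We let $\varphi$ act on series by applying $\sigma$ to the coefficients
and raising each variable to the $p$-th power.

\begin{lemma}
\label{lemma:cong}
Let $\eta \in K[[x]]$ have integral partial derivatives. If $y$ and $z$ are
$g$-tuples of integral series with $y \equiv z \pmod p$, then
$\eta(y) \equiv \eta(z) \pmod p$. In particular,
$(\varphi^\nu \eta)(y) \equiv \varphi^\nu(\eta(y)) \pmod p$ for $\nu \geq 1$.
\end{lemma}

\begin{proof}
The first statement follows from Taylor's formula, because
$p^{|\alpha|}/\alpha! \in p\Zp$ for every non-zero multi-index $\alpha$. For
the second, apply the first to $\eta^{\sigma^\nu}$ and the congruence
$y^{p^\nu} \equiv \varphi^\nu y \pmod p$.
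\end{proof}

A \emph{quasi-logarithm} is a series $\eta \in K[[x]]$ with integral partial
derivatives for which $\eta(x +_G y) - \eta(x) - \eta(y)$ is integral. We take
$D$ to be the module of quasi-logarithms modulo integral series. The facts we
need about it are due to Katz and Honda.

\begin{thm}
\label{thm:honda}
The following hold.
\begin{enumerate}
\item The $W$-module $D$ is free of finite rank, its formation commutes with
unramified extension of $K$, and $\Omega$ embeds in it as a direct summand. The
operator $\varphi$ induces a $\sigma$-linear map $F$ on $D$, and there is a
$\sigma^{-1}$-linear map $V$ on $D$ with $FV=VF=p$.
\item There are $g \times g$ matrices $C_1, C_2, \dots$ over $W$ such that
\begin{equation}
\label{eqn:honda}
p \bl + \sum_{\nu \geq 1} C_\nu\, \varphi^\nu \bl \equiv 0 \pmod p.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The first part holds for any commutative formal Lie group of finite height over
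$W$; see \cite[\S 5]{Katz}. The second is Honda's classification of formal
groups over $W$; see \cite[\S\S 2--3]{Honda}.
\end{proof}

We record two consequences. For $\ell \in \Omega$, the series
$p^{-1} \varphi \ell$ is a quasi-logarithm. Indeed, its partial derivatives are
integral, and Lemma \ref{lemma:cong} gives
$(\varphi\ell)(x +_G y) \equiv (\varphi \ell)(x) + (\varphi \ell)(y) \pmod p$.
Hence
\begin{equation}
\label{eqn:FOmega}
F \Omega \subseteq pD.
\end{equation}
Next, the terms of (\ref{eqn:honda}) with $\nu > i$ add up to
$p\,\varphi^i \theta$, where
$$
\theta = \sum_{\nu > i} \sigma^{-i}(C_\nu)\,
\varphi^{\nu-i-1}(p^{-1}\varphi \bl).
$$
This sum converges $x$-adically, so $\theta$ is a vector of quasi-logarithms.
Thus
\begin{equation}
\label{eqn:tail}
p \bl + \sum_{\nu=1}^{i} C_\nu F^\nu \bl \in (pF^i D)^g
\quad \text{for all } i \geq 0.
\end{equation}

A \emph{curve} in $G$ is an element $\gamma \in (tW[[t]])^g$. For
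$\lambda \in \Hom_W(D,W)$ and $i \geq 0$, define a $K$-linear form on
$D \otimes K$ by
$$
\lambda^{(i)}(\eta) = \sigma^i \left( \lambda(F^{-i} \eta) \right).
$$
Note that $\sigma^\nu(\lambda^{(i-\nu)}(\eta)) = \lambda^{(i)}(F^\nu \eta)$ for
$\nu \leq i$. The next proposition is an explicit case of the description of
the points of $G$ by Dieudonn\'e theory (compare \cite{Fontaine}). We prove it
because the exact modulus of the congruence matters.

\begin{prop}
\label{prop:curves}
Let $c_m : \Omega \to K$ be $W$-linear maps, for $m \geq 1$. There is a curve
$\gamma$ with $\ell(\gamma) = \sum_m c_m(\ell) t^m$ for all $\ell \in \Omega$
if and only if, for each $j$ prime to $p$, there is
$\lambda_j \in \Hom_W(D,W)$ such that
\begin{equation}
\label{eqn:curves}
c_{jp^i}(\ell) \equiv \lambda_j^{(i)}(\ell) \pmod{pW}
\quad \text{for all $i \geq 0$ and $\ell \in \Omega$.}
\end{equation}
\end{prop}

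\begin{proof}
Let $\gamma$ be a curve. For $\eta \in D$, let $\bar c_m(\eta) \in K/W$ be the
coefficient of $t^m$ in $\eta(\gamma)$. By Lemma \ref{lemma:cong},
$\bar c_{pm}(F\eta) = \sigma(\bar c_m(\eta))$. Fix $j$ prime to $p$. The
$W$-linear maps
$$
F^{-i} D \longrightarrow K/W, \qquad
\eta \mapsto \sigma^{-i} \left( \bar c_{jp^i}(F^i \eta) \right)
$$
are then compatible as $i$ grows. Since $K/W$ is injective, they extend to a
map $D \otimes K \to K/W$. Since $\Hom_W(K,K/W) = K$, this map is the reduction
of a $K$-linear form $\lambda_j$. For $\eta \in D$ the derivative of
$\eta(\gamma)$ is integral, so $\bar c_j = 0$ and $\lambda_j(D) \subseteq W$.
By construction,
$$
\bar c_{jp^i}(\eta) \equiv \lambda_j^{(i)}(\eta) \pmod W
\quad \text{for } \eta \in D.
$$
Apply this to $\eta = p^{-1} \varphi \ell$, with $i+1$ in place of $i$. By
Lemma \ref{lemma:cong}, the left side is $p^{-1} \sigma(c_{jp^i}(\ell))$ modulo
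$W$. The right side is $p^{-1} \sigma(\lambda_j^{(i)}(\ell))$. This proves
(\ref{eqn:curves}).

Conversely, assume (\ref{eqn:curves}) and put $\psi = \sum_m c_m(\bl) t^m$.
Modulo $p$, the coefficient of $t^{jp^i}$ in
$p\psi + \sum_\nu C_\nu \varphi^\nu \psi$ is
$$
\lambda_j^{(i)} \Big( p\bl + \sum_{\nu=1}^i C_\nu F^\nu \bl \Big),
$$
which lies in $pW^g$ by (\ref{eqn:tail}). So $\psi$ satisfies the same
congruence (\ref{eqn:honda}) as $\bl$.

Let $\gamma = \sum_m \gamma_m t^m \in (tK[[t]])^g$ be the solution of
$\bl(\gamma) = \psi$. We show by induction that each $\gamma_m$ is integral.
Suppose that $\gamma' = \sum_{a<m} \gamma_a t^a$ is integral. By Lemma
\ref{lemma:cong}, $\bl(\gamma')$ also satisfies (\ref{eqn:honda}), and hence so
does
$$
\psi - \bl(\gamma') = \gamma_m t^m + \text{higher terms}.
$$
The coefficient of $t^m$ in this congruence gives $p\gamma_m \in pW^g$, as
required.
\end{proof}

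For a series $y = \sum_m y_m t^m$ over $W$ with $y_m \to 0$, and for $j$ prime
to $p$, set
$$
\Psi_j(y) = \sum_{i \geq 0} V^i ( y_{jp^i}\, \xi ) \in D \otimes K/W.
$$
This is additive in $y$. We refer to $V^i(y_{jp^i} \xi)$ as the $i$-th term of
$\Psi_j(y)$.

\begin{prop}
\label{prop:norms}
Let $L=K(\pi)$, where $\pi$ is a root of an Eisenstein polynomial $f$, and let
$b$ be as in \textup{(\ref{eqn:b})}. Then $\chi_X$ vanishes on
$\Nm_{L/K} G(\m_L)$ if and only if
\begin{enumerate}
\item \label{part:trace} $v(p\,m\,b_m) \geq k$ for all $m \geq 1$, and
\item \label{part:Psi} $\Psi_j(b) = 0$ for all $j$ prime to $p$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $k \geq 1$. Write $\xi = p^{-k} \ell$ with
$\ell \in \Omega - p\Omega$. Since $1+pu = t^e f(1/t)$ is the product of
$1-\pi' t$ over the conjugates $\pi'$ of $\pi$, we have
$\Tr_{L/K}(\pi^m) = -p\,m\,b_m$.

The points of $G(\m_L)$ are exactly the points $\gamma(\pi)$ with $\gamma$ a
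curve. In the notation of Proposition \ref{prop:curves},
$$
\ell(\Nm_{L/K} \gamma(\pi)) = \Tr_{L/K} \ell(\gamma(\pi))
= -p \sum_m m\, b_m\, c_m(\ell),
$$
and therefore
\begin{equation}
\label{eqn:chi}
\chi_X(\Nm_{L/K} \gamma(\pi))
= -\sum_m \Tr_{K/\Qp} \left( p^{-k} m\, b_m\, c_m(\ell) \right).
\end{equation}
By the same proposition, the possible coefficients are
$c_{jp^i} = \lambda_j^{(i)} + p\,\varepsilon_{jp^i}$, where the
$\lambda_j \in \Hom_W(D,W)$ and the $\varepsilon_m \in \Hom_W(\Omega,W)$ may be
chosen independently.

The value $\varepsilon_m(\ell)$ is an arbitrary element of $W$. So the
contribution of $\varepsilon_m$ to (\ref{eqn:chi}) vanishes for all choices if
and only if $p^{1-k} m\, b_m \in W$. This is condition \ref{part:trace}. Since
the trace is invariant under $\sigma$ and $p^i F^{-i} = V^i$, the contribution
of $\lambda_j$ is
$$
-j \Tr_{K/\Qp} \lambda_j \Big( \sum_{i \geq 0} V^i (b_{jp^i}\, p^{-k} \ell) \Big)
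= -j \Tr_{K/\Qp} \lambda_j(\Psi_j(b)).
$$
This vanishes for every $\lambda_j$ if and only if $\Psi_j(b)=0$.
\end{proof}

We will see that condition \ref{part:trace} follows from condition
\ref{part:Psi}.

\section{The invariants $w(i)$ and $\mu_i$}
\label{section:invariants}

To solve the equations $\Psi_j(b)=0$, we need to know when one term of
$\Psi_j(b)$ can be cancelled by the others. We first refine the modules $M_s$
of (\ref{eqn:Ms}) to a composition series. Put $n=n_k$.

\begin{defn}
The \emph{weight} of an integer $i \geq 0$ is $w(i) = k-s$ if
$n_{s-1} \leq i < n_s$, and $w(i)=0$ if $i \geq n$. We set
$$
z_i = p^{w(i)} V^i \xi, \qquad Z_i = \sum_{a<i} W z_a.
$$
\end{defn}

\begin{lemma}
\label{lemma:series}
We have the following.
\begin{enumerate}
\item \label{part:length}
The module $Z_i$ has length $i$ for $i \leq n$. Moreover $Z_{n_s} = M_s$ for
all $s$, and $Z_i = M_k$ for $i \geq n$.
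\item \label{part:strict}
$n_0 < n_1 < \cdots < n_k$.
\item \label{part:slow}
$w(i) \geq w(i+h) \geq w(i)-h$ for $i,h \geq 0$, and $w(0)=k-1$ if $k \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $M_s$ is stable under $V$. Since $p^k\xi = 0$ and $n_s \geq n_{s-1}$, we
have
\begin{equation}
\label{eqn:absorb}
p^{k-s} V^i \xi \in M_s \quad \text{for $0 \leq s \leq k$ and $i \geq n_s$.}
\end{equation}
It follows that $M_s/M_{s-1}$ is an $\Fq$-vector space. Its dimension is
$n_s - n_{s-1}$, and it is spanned by the iterates of
$p^{k-s} V^{n_{s-1}} \xi$ under $V$. Once an iterate lies in the span of its
predecessors, so do all later ones. Hence the $z_i$ with
$n_{s-1} \leq i < n_s$ form a basis. Together with (\ref{eqn:absorb}) for
$s=k$, this proves part \ref{part:length}.

For part \ref{part:strict} we may assume that $k \geq 1$. Then $n_1>0$, because
$p^{k-1}\xi \neq 0$. Suppose that $n_0 < \cdots < n_s$, where $1 \leq s < k$.
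We have $Fz_0 = 0$ by (\ref{eqn:FOmega}), since
$z_0 \in p^{-1}\Omega/\Omega$. For $0<i<n_s$ we have $w(i)+1 \geq w(i-1)$, so
$Fz_i = p^{w(i)+1} V^{i-1} \xi$ is a multiple of $z_{i-1}$. Thus
$FM_s \subseteq Z_{n_s-1}$. If $n_{s+1}$ were equal to $n_s$, then
$p^{k-s-1} V^{n_s} \xi$ would lie in $M_s$. Applying $F$ would give
$z_{n_s-1} \in Z_{n_s-1}$, contrary to part \ref{part:length}.

Part \ref{part:slow} is immediate from part \ref{part:strict}.
\end{proof}

\begin{lemma}
\label{lemma:terms}
Let $c \in W$ and $i \geq 0$.
\begin{enumerate}
\item \label{part:low}
If $v(c) \geq w(i)$, then $V^i(c\,\xi) \in Z_{i+1}$.
\item \label{part:lead}
If $i<n$ and $v(c) = w(i)$, then $V^i(c\,\xi) \notin Z_i$.
\item \label{part:high}
If $i<n$ and $v(c) > w(i)$, then $V^{i+h}(c\,\xi) \in Z_i$ for all $h \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds by definition, and the second by Lemma
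\ref{lemma:series}.\ref{part:length}. For the third, let
$n_{s-1} \leq i < n_s$. Then $v(c) \geq k-(s-1)$, so (\ref{eqn:absorb}) gives
$V^{i+h}(c\,\xi) \in M_{s-1} \subseteq Z_i$.
\end{proof}

We now turn to the polynomial $u$.

\begin{defn}
For $u \in tW[t]$ and $i \geq 0$, let
$$
\mu_i = \min \{ v(u_m) : v(m) \leq i \},
$$
and put $\mu_{-1} = \infty$. We say that $u$ is \emph{admissible} if
$\mu_i \geq w(i)$ for all $i \geq 0$. As $w$ is non-increasing, this means that
$v(u_m) \geq w(v(m))$ for all $m$.
\end{defn}

The numbers $\mu_i$ are a coarse relative of the indices of inseparability of
Fried and Heiermann (see \cite{Heiermann}). They control the coefficients of
$b$ as follows.

\begin{lemma}
\label{lemma:log}
Let $u \in tW[t]$ have degree at most $e$, and let $b = p^{-1}\log(1+pu)$.
\begin{enumerate}
\item \label{part:lipschitz}
If $u' \in tW[t]$ and $u' \equiv u \pmod{p^a}$ with $a \geq 0$, then the
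corresponding series $b'$ satisfies $b'-b \equiv u'-u \pmod{p^{a+1}}$. In
particular, $b \equiv u \pmod p$.
\item \label{part:first}
If $v(m) \leq i$, then $v(b_m) \geq \mu_i$.
\item \label{part:far}
If $v(m) \leq i$ and $m > p^h e$ with $h \geq 0$, then
$v(b_m) \geq \mu_i + p^h$.
\item \label{part:exact}
Suppose that $u_e$ is a unit, $i<v(e)$ and $\mu_i < \mu_{i-1}$. Then there is
$m>e$ with $v(m)=i$ and $v(b_m) = \mu_i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b = \sum_{r \geq 1} (-p)^{r-1} u^r/r$. We claim that
\begin{equation}
\label{eqn:r}
v(p^{r-1}/r) \geq p^h \quad \text{whenever } r>p^h.
\end{equation}
Let $a = v(r)$. If $a \leq h$, then $r \geq p^h+p^a$. If $a>h$, then
$r \geq p^a \geq p^h + 2p^{a-1}$. In both cases $r \geq p^h+a+1$, which is the
claim. The case $h=0$ gives part \ref{part:lipschitz}.

If $m = m_1 + \cdots + m_r$ and $v(m) \leq i$, then one of the summands has
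valuation at most $i$. So the coefficient of $t^m$ in $u^r$ has valuation at
least $\mu_i$. It is zero unless $m \leq re$. Parts \ref{part:first} and
\ref{part:far} now follow from (\ref{eqn:r}).

For part \ref{part:exact}, let $m_0$ be the largest index with $v(m_0) \leq i$
and $v(u_{m_0}) = \mu_i$. Since $\mu_i<\mu_{i-1}$, we have $v(m_0)=i$. Put
$m = e+m_0$, so that $v(m)=i$. The term $r=1$ does not contribute to $b_m$.

The coefficient of $t^m$ in $u^2$ is $2u_{m_0}u_e$ plus a sum of products
$u_{m_1}u_{m_2}$ with $m_1,m_2>m_0$. In each such product one index has
valuation at most $i$, so the product has valuation greater than $\mu_i$ by the
choice of $m_0$. Thus the contribution of $r=2$ to $b_m$ has valuation exactly
$\mu_i+1$.

For $r \geq 3$ we have $v(p^{r-1}/r) \geq 2$, unless $r=p=3$. In that case
$v(p^{r-1}/r) = 1$. Grouping the terms of $u^3$ by cyclic permutation shows
that its coefficient of $t^m$ is congruent to $u_{m/3}^3$ modulo $p^{\mu_i+1}$,
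where $u_{m/3}=0$ if $i=0$. Since $v(u_{m/3}) \geq \mu_{i-1} > \mu_i$, this
coefficient is divisible by $p^{\mu_i+1}$. Hence every $r \geq 3$ contributes a
term of valuation at least $\mu_i+2$.
\end{proof}

\section{Main argument}
\label{section:main}

Call $u \in tW[t]$ a \emph{solution} if $b = p^{-1}\log(1+pu)$ satisfies
$\Psi_j(b)=0$ for all $j$ prime to $p$. Our first proposition gives the lower
bound for the index.

\begin{prop}
\label{prop:lower}
Let $u$ be a solution of degree $e$ with $u_e \in W^\times$. Then $u$ is
admissible and $p^n \mid e$.
\end{prop}

\begin{proof}
We use induction on $k$. There is nothing to prove when $k=0$, so let
$k \geq 1$. The polynomial $u$ is also a solution for $p\xi$. The modules
attached to $p\xi$ are $M_0,\dots,M_{k-1}$, and its weight function is
$\max(w-1,0)$. By induction,
\begin{equation}
\label{eqn:ih}
\mu_i \geq w(i)-1 \text{ for all $i \geq 0$}, \qquad v(e) \geq n_{k-1}.
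\end{equation}

Suppose that $u$ is not admissible, and let $i$ be the least index with
$\mu_i = w(i)-1$. Then $w(i) \geq 1$, so $i<n_{k-1} \leq v(e)$. The minimality
of $i$ gives $\mu_{i-1} \geq w(i) > \mu_i$. By Lemma
\ref{lemma:log}.\ref{part:exact}, there is $j$ prime to $p$ such that
$$
jp^i>e \quad \text{and} \quad v(b_{jp^i}) = w(i).
$$
We examine the terms of $\Psi_j(b)$ using Lemma \ref{lemma:terms}. The $i$-th
term is not in $Z_i$. For $a<i$ we have $v(b_{jp^a}) \geq \mu_a \geq w(a)$, so
the $a$-th term is in $Z_i$. For $h \geq 1$,
\begin{align*}
v(b_{jp^{i+h}})
&\geq \mu_{i+h} + p^h
&& \text{(by Lemma \ref{lemma:log}.\ref{part:far})} \\
&\geq w(i) - h - 1 + p^h
&& \text{(by (\ref{eqn:ih}) and Lemma \ref{lemma:series}.\ref{part:slow})} \\
&> w(i) && \text{(since $p \geq 3$)},
\end{align*}
so the $(i+h)$-th term is in $Z_i$ as well. Hence $\Psi_j(b) \neq 0$, a
contradiction. This shows that $u$ is admissible.

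Now write $e = jp^i$ with $p \nmid j$, and suppose that $i<n$. By
(\ref{eqn:ih}) we have $w(i)=0$. Since $b \equiv u \pmod p$, the coefficient
$b_e$ is a unit and $b_m \in pW$ for $m>e$. So the $i$-th term of $\Psi_j(b)$
is not in $Z_i$, while the later terms are. The earlier terms are in $Z_i$
because $u$ is admissible. Again $\Psi_j(b) \neq 0$, and we conclude that
$p^n \mid e$.
\end{proof}

The second proposition produces solutions and counts them at the same time.

\begin{prop}
\label{prop:upper}
Suppose that $p^n \mid e$. Let
$$
S = \{ m : 1 \leq m < e,\ v(m)<n \},
$$
and let $T \subseteq W$ be a set of representatives for $\Fq$. If $u^0$ is
admissible of degree at most $e$, then exactly one of the polynomials
\begin{equation}
\label{eqn:family}
u^0 + \sum_{m \in S} p^{w(v(m))} \tau_m t^m, \qquad (\tau_m) \in T^S,
\end{equation}
is a solution.
\end{prop}

\begin{proof}
For $j$ prime to $p$, let $a(j)$ be the number of $i \geq 0$ with
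$jp^i \in S$. These are the integers $i<a(j)$. We have $a(j) \leq n$ and
$\sum_j a(j) = \#S$.

Let $u$ be one of the polynomials (\ref{eqn:family}). It is admissible of
degree at most $e$. We first show that $\Psi_j(b) \in Z_a$, where $a=a(j)$. By
Lemmas \ref{lemma:log}.\ref{part:first} and \ref{lemma:terms}.\ref{part:low},
the $i$-th term of $\Psi_j(b)$ lies in $Z_{i+1}$. This deals with all terms if
$a=n$, and with the terms $i<a$ in any case. If $a<n$, then $jp^a \geq e$.
Equality is excluded because $p^n \mid e$. Lemma
\ref{lemma:log}.\ref{part:far} therefore gives
$$
v(b_{jp^{a+h}}) \geq w(a+h)+p^h \geq w(a)-h+p^h > w(a)
$$
for all $h \geq 0$. By Lemma \ref{lemma:terms}.\ref{part:high}, the remaining
terms lie in $Z_a$.

We thus have a map
$$
T^S \longrightarrow \prod_j Z_{a(j)}, \qquad (\tau_m) \mapsto (\Psi_j(b))_j.
$$
Both sides have $q^{\#S}$ elements, so it suffices to prove that the map is
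injective.

Let $u \neq u'$ be two of the polynomials (\ref{eqn:family}). Each non-zero
coefficient $u'_m-u_m$ has valuation exactly $w(v(m))$. Among these
coefficients, choose one whose index $m=jp^i$, with $p \nmid j$, has $i$ as
large as possible. Then $i<n$, and $u' \equiv u \pmod{p^{w(i)}}$ because $w$ is
non-increasing. By Lemma \ref{lemma:log}.\ref{part:lipschitz},
$$
b'-b \equiv u'-u \pmod{p^{w(i)+1}}.
$$
It follows from Lemma \ref{lemma:terms} that the $i$-th term of $\Psi_j(b'-b)$
is not in $Z_i$, and that all later terms are. The earlier terms are in $Z_i$
because $u$ and $u'$ are admissible. Hence $\Psi_j(b') \neq \Psi_j(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:ram} and Proposition \ref{prop:norms}, part
\ref{item:split} will follow once we know that $v(p\,m\,b_m) \geq k$ for all
$m$ whenever the polynomial $u$ attached to $f$ is a solution. This is clear if
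$k=0$. Otherwise, let $i=v(m)$. Since $u$ is admissible by Proposition
\ref{prop:lower}, Lemmas \ref{lemma:log}.\ref{part:first} and
\ref{lemma:series}.\ref{part:slow} give
$$
v(p\,m\,b_m) \geq 1+i+w(i) \geq 1+w(0) = k.
$$

Next, put $I = \lcm(\per(X),p^n)$. Let $L$ be any splitting field, and let $K'$
be the maximal unramified extension of $K$ in $L$, with ring of integers $W'$.
By Lemma \ref{lemma:unram} and Theorem \ref{thm:honda}, passing from $K$ to
$K'$ preserves the period and replaces each $M_s$ by $M_s \otimes_W W'$. So it
preserves $I$. Part \ref{item:split} and Proposition \ref{prop:lower}, applied
over $K'$, show that $I$ divides $[L:K']$. Conversely, let $e$ be a multiple of
$I$. Then $t^e$ is admissible, so Proposition \ref{prop:upper} gives a solution
of degree $e$ with $u_e=1$. By part \ref{item:split}, the corresponding field
splits $X$. This proves part \ref{item:index}.

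Finally, let $I \mid e$. Among the polynomials $u$ of degree $e$ with
$u_e \in W^\times$, the admissible ones have relative measure
$\prod_{m \in S} q^{-w(v(m))}$, and they include all solutions. This set of
admissible polynomials is stable under each of the $q^{\#S}$ translations in
(\ref{eqn:family}), and exactly one translate of each element is a solution. So
the solutions form the fraction $q^{-\#S}$ of it. The proportion in part
\ref{item:count} is therefore $q^{-N}$, where
$$
N = \sum_{m \in S} \left( w(v(m))+1 \right).
$$
For $i<n$, the integer $w(i)+1$ is the number of $s \in \{1,\dots,k\}$ with
$i<n_s$. Hence
$$
N = \sum_{s=1}^k \# \{ m : 1 \leq m \leq e,\ p^{n_s} \nmid m \}
= e \sum_{s=1}^k (1-p^{-n_s}),
$$
which proves part \ref{item:count}.
\end{proof}

\begin{remark}
Suppose that $A$ is an elliptic curve. Since $n_{s-1} \geq s-1$ and
$F(p^{k-1}\xi)=0$, the module $M_s$ lies in the kernel of $F^s$ on
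$D \otimes K/W$, which has length $s$. Thus $n_s=s$ and $\ind(X)=\per(X)$, in
agreement with \cite{Lichtenbaum}.

For a concrete case of part \ref{item:split}, take $K=\Qp$, $a_p=0$ and
$\per(X)=p^2$. Then $k=2$ and $V^2=-p$. For $u = t^{p^2}$ we find
$\Psi_1(b) = -p\xi \neq 0$, while $u = pt+t^{p^2}$ is a solution. So $X$ has no
point over the field defined by $x^{p^2}+p$, but it has one over the field
defined by $x^{p^2}+p^2x^{p^2-1}+p$.
\end{remark}

\begin{remark}
\label{rmk:product}
Let $X_1$ and $X_2$ be genus one curves over $\Qp$ of period $p^k$ whose
Jacobians have good reduction. Assume that $a_p \not\equiv 0,1 \pmod p$ for the
first and that the second is supersingular. For $X = X_1 \times X_2$ we have
$D = D_1 \oplus D_2$, where $V$ is a unit on $D_1 \cong \Zp$. The module $D_2$
is free of rank one over the discrete valuation ring $\Zp[V]$, with
$pD_2 = V^2D_2$, and the invariant differential generates $VD_2$. Each $M_s$ is
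the direct sum of its two projections, so
$$
n_s = s + \max_{1 \leq a \leq s} (2a-1-n_{a-1}).
$$
By induction $n_s = \lceil 3s/2 \rceil$. Thus the least degree of a field over
which both curves have a point is $p^{\lceil 3k/2 \rceil}$.
\end{remark}

\begin{remark}
\label{rmk:semistable}
Suppose only that $A$ has split semistable reduction. By Raynaud's
uniformization (see \cite{BL}), there is an extension $\E/W$ of an abelian
scheme by a split torus, with formal group $G$, together with surjections
$\E(L) \to B(L)$ that commute with norms. View $\chi_X$ as a character of
$\E(K)$, and let $P_0$ be its order on $\E(W)$. As $y$ runs over the
cocharacters of the torus, the characters $\chi_X \circ y$ of $K^\times$ cut
out a finite abelian extension $K_X/K$. Let $f_X$ be its residue degree. We
claim that
$$
\ind(X) = f_X \cdot \lcm(P_0, p^{n_k}).
$$

Indeed, $\E(L)$ is generated by $\E(\mathcal O_L)$ and the points $y(\pi)$,
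where $\pi$ is a uniformizer of $L$. Our arguments apply unchanged to the norms
from $\E(\mathcal O_L)$, with $P_0$ in place of $\per(X)$. So the ramification
index of a splitting field is divisible by $\lcm(P_0,p^{n_k})$. By class field
theory a splitting field contains $K_X$, so its residue degree is divisible by
$f_X$. Conversely, replace $K$ by its unramified extension of degree $f_X$.
Then some uniformizer $\varpi$ of $K$ is a norm from $K_X$. Apply Proposition
\ref{prop:upper} with $e = \lcm(P_0,p^{n_k})$ and
$u^0 = (-1)^e p^{-1} \varpi\, t^e$. The resulting field has
$\Nm_{L/K}(\pi) = \varpi$, and so it splits $X$. The totally degenerate case of
the period-index problem was studied by Gerritzen in \cite{Gerritzen}.
\end{remark}

\end{document}
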